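\documentclass[12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ul}{\underline u}
\newcommand{\rl}{\underline r}
\allowdisplaybreaks

\begin{document}
\title{Persuaded Search Beyond Independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A principal without long-term commitment power sells signals to an agent who searches sequentially. When goods are independent and identically distributed, Mekonnen, Murra-Anton, and Pakzad-Hurson show that the stationary equilibrium is efficient and gives the principal the full surplus. We determine the stochastic processes of goods for which this conclusion holds. It holds for every stationary Markov chain, however persistent. If quality may also depend on an idiosyncratic match shock, this class is exact: for any other process there are a quality function and a discount factor under which no equilibrium, stationary or not, is efficient. We also give the exact condition for each fixed discount factor, and we characterize equilibrium payoffs in non-stationary markets.
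\end{abstract}

\section{Introduction}

In many search markets, learning about one good changes what the searcher expects of the next. Job applicants come from a pool that improves and deteriorates with local conditions, and neighboring houses are exposed to the same hazards. A broker who reports that today's applicant has failed a test therefore also delivers news about tomorrow's. That news affects whether her client keeps searching and how much he will pay for further tests.

\citet{MMP}, henceforth MMP, study such a broker (the ``principal'') and her client (the ``agent'') when qualities are independent and identically distributed. The principal can commit only to spot contracts. Their main theorem says that this costs her nothing. In every stationary equilibrium the agent follows the efficient stopping rule of \citet{mcc70}, and the principal collects all the surplus in excess of what the agent could obtain without information. MMP contrast this finding with models of a persistent state, in which commitment matters, and they leave open the case of non-stationary quality. For which processes of goods, then, are spot contracts enough?

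We give a complete answer. Each good has a type, types follow an arbitrary stochastic process, and quality is a bounded function of the type. Our main result shows that efficiency and full surplus extraction hold whenever types form a stationary Markov chain. No mixing, monotonicity, or continuity is required. More precisely, for a discount factor $\delta$, it suffices that types form a time-homogeneous Markov chain whose initial distribution $\mu$ and kernel $P$ satisfy
\[
\delta\,\mu P\le \mu .
\]
The condition is also necessary. Suppose that the conditional distribution of the next type is atomless, as it is whenever the type includes an idiosyncratic match shock. If the process is not a time-homogeneous Markov chain, or if the inequality fails, then for some quality function \emph{no} perfect Bayesian equilibrium is efficient. History-dependent rewards and punishments do not help.

The positive result does not come from stationarity of the game. Each failed test moves the players' beliefs, so prices and continuation values change along the equilibrium path. Instead, we show that the agent's gain from continuing after a failed test equals the decline in the discounted option value that remains in the market. For a stationary chain this decline is never negative, because a path that fails $t$ tests becomes a path that fails $t-1$ tests once its first good is deleted.

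We then describe what happens when the condition fails. If the principal can test everything that is relevant for the future, her profit is the value of a constrained stopping problem. We solve this problem for independent goods with time-varying distributions. Finally, we give conditions under which the positive result holds across all equilibria.

\subsection*{Related Literature}

The closest work is MMP. The game, the binding participation constraint, and the pooling of all goods below the efficient reservation value into one ``fail'' realization are theirs. Our Theorem~\ref{thm:main} contains the existence, efficiency, and payoff conclusions of their Theorem~1, and it recovers their price. \citet{MPH} keep i.i.d.\ goods and study all equilibria, with flow search costs and one or several brokers. Under monopoly they find a unique outcome when search costs are high and a folk theorem when they are low. We use their observation that a high continuation payoff lets the agent credibly reject an offer, and Proposition~\ref{prop:iid} is a counterpart with discounting of their monopoly analysis.

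\citet{hor16}, \citet{ely20}, and \citet{orl20} study long-term information provision about a persistent state. \citet{KS} show that commitment has no value to a seller of information who faces short-lived buyers and a fixed state. None of these papers characterizes the processes for which spot contracts suffice.

Two of our tools have well-known origins. The recursion in Theorem~\ref{thm:general} combines the belief-based approach of \citet{kam11} with dynamic programming, as in \citet{ely17} and \citet{RSV}. The random sets in our necessity proof imitate independent coin tosses, in the spirit of approximate purification \citep{AKRRW}.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:prelim} collects the tools. Section~\ref{sec:main} presents the main result. Sections~\ref{sec:general} and~\ref{sec:history} treat non-stationary markets and history-dependent equilibria, and Section~\ref{sec:conclusion} concludes. Proofs that do not appear in the text are in the Appendix.

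\section{Model}\label{sec:model}

An agent (he) with unit demand searches without recall. In period $t=1,2,\ldots$ he samples a good whose type $x_t$ lies in a standard Borel space $X$. Its quality is $\theta_t=q(x_t)$, where the \emph{quality function} $q:X\to\mathbb R$ is bounded and Borel. We call $z_t=(x_1,\ldots,x_t)$ the \emph{state}. The first type has distribution $\mu$, and given $z_t$ the next type has distribution $Q(z_t,\cdot)$, where $Q$ is a Borel kernel. We write $P(x,\cdot)$ for the distribution of $x_2$ given $x_1=x$. When the process is a Markov chain, $Q$ is taken to be its transition kernel. The process is \emph{atomless} if every $Q(z,\cdot)$ is atomless.

Neither player observes types. In each period the principal (she) offers a contract, which consists of a price $p_t\ge0$ and a signal. If the agent accepts, he pays and both players see the realization. If he rejects, nothing is paid or observed. He then either consumes the good, which yields $\theta_t$ and ends the game, or continues. The principal's payoff is her revenue, and the agent's is the quality he consumes, if any, less his payments. Both discount by $\delta\in(0,1)$.

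We allow either of two testing technologies. With \emph{local} tests, as in MMP, a signal is any experiment on the current type $x_t$. With \emph{cumulative} tests, it is any experiment on $z_t$. If tests are local and types form a Markov chain, possibly time-inhomogeneous, then past types are irrelevant and we redefine the state as $z_t=(t,x_t)$. In this case, and whenever tests are cumulative, we say that \emph{the state is testable}.

An \emph{equilibrium} is a profile of universally measurable behavior strategies that is sequentially rational after every history. There is no private information, so Bayes' rule determines beliefs even after deviations. We write $U$ and $V$ for the payoffs of the agent and the principal.

MMP study history-independent strategies. Here past realizations are payoff relevant, so we need a weaker restriction.

\begin{definition}
An equilibrium is \emph{compliant} if the agent accepts a contract whenever he is indifferent about it, and continues whenever he is indifferent about stopping. It is \emph{simple} if, in addition, the price of a contract affects no choice other than the decision to accept that contract.
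\end{definition}

Compliance is the tie-breaking rule in MMP's Definition~1, so their stationary equilibria are simple. Strategies in a simple equilibrium may depend freely on past signals, purchases, and realizations.

\section{Preliminary Analysis}\label{sec:prelim}

\subsection{Signals as distributions of posteriors}

Let $Z$ be the set of states of all periods. We identify $x\in X$ with the corresponding period-one state, and we write $zy$ for the state that follows $z$ when the next type is $y$. Functions on $X$ and subsets of $X$ are extended to $Z$ through the current type. For a bounded function $g$ and a finite measure $\nu$ on $Z$, write
\[
\nu g=\int g\,d\nu,\qquad Qg(z)=\int g(zy)\,Q(z,dy),\qquad (\nu Q)g=\nu(Qg).
\]
We use $\|g\|$ for the supremum norm and $g^+,g^-$ for the positive and negative parts.

A period begins with a belief $\rho$ about the state. A signal induces a distribution $\sigma$ over posteriors $\beta$ whose mean is $\rho$, and we write contracts as $\langle p,\sigma\rangle$. A rejection gives $\beta=\rho$. The next period begins with belief $\beta Q$. If the state is testable, every $\sigma$ with mean $\rho$ is feasible.

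\subsection{Agent's search problem}

An agent who never buys information can only choose how long to wait. Let $a_k=\delta^kQ^kq$ for $k=0,1,\ldots$, and let $a_\infty=0$. His \emph{autarky payoff} and \emph{autarky reservation value} are
\[
\ul(\beta)=\max_{0\le k\le\infty}\beta a_k,\qquad
\rl(\beta)=\delta\,\ul(\beta Q)=\max_{1\le k\le\infty}\beta a_k .
\]
The maxima are attained because $\|a_k\|\to0$. Note that $\ul(\beta)=\max\{\beta q,\rl(\beta)\}$.

An agent who observes every type for free uses the \emph{McCall reservation value} $R$, the unique bounded solution of $R=\delta Q\max\{q,R\}$. His payoff is $\bar u(\rho)=\rho\max\{q,R\}$. Define
\begin{equation}\label{eq:defs}
\Delta=R-q,\qquad S=\Delta^+,\qquad d=\delta Qq-q=\Delta-\delta QS .
\end{equation}
Thus $\Delta$ is the social gain from continuing, $S$ is the option value of search, and $d$ is the gain from waiting one period and then consuming without information.

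\subsection{Benchmark: efficiency and long-term contracts}

Fix a strategy profile. Let $\tau$ be the period in which the agent stops, and let $\rho_t$ and $\beta_t$ be the initial belief and the posterior in period $t$. The measures
\[
\nu_t=\E[\one_{\tau\ge t}\,\rho_t],\qquad \kappa_t=\E[\one_{\tau>t}\,\beta_t]
\]
describe the states in which he reaches period $t$ and those in which he continues past it. They satisfy $\nu_1=\mu$, $\nu_{t+1}=\kappa_tQ$, and $\kappa_t\le\nu_t\le\mu Q^{t-1}$.

\begin{lemma}\label{lem:account}
The expected discounted quality that the agent consumes is
\[
\bar u(\mu)-\sum_{t\ge1}\delta^{t-1}\big[(\nu_t-\kappa_t)\Delta^++\kappa_t\Delta^-\big].
\]
\end{lemma}

The lemma applies from any history. Since the agent can reject all offers, continuation payoffs in any equilibrium satisfy
\begin{equation}\label{eq:bounds}
U\ge\ul(\rho),\qquad V\ge0,\qquad U+V\le\bar u(\rho).
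\end{equation}
An equilibrium is \emph{efficient} if $U+V=\bar u(\mu)$ at the outset. Equivalently, for every $t$, $\kappa_t=\nu_t$ on $\{\Delta>0\}$ and $\kappa_t=0$ on $\{\Delta<0\}$. We call $\bar u(\mu)-\ul(\mu)$ the \emph{full surplus}. A principal with long-term commitment obtains it for every process, by charging it up front in exchange for full information in all periods.

\section{Full Surplus Extraction}\label{sec:main}

Our main result identifies the processes for which spot contracts match this benchmark.

\begin{theorem}\label{thm:main}
Fix $\delta\in(0,1)$, a process of types, and either testing technology. Consider the following statements.
\begin{enumerate}[$(a)$]
\item Types form a time-homogeneous Markov chain, and $\delta\,\mu P(A)\le\mu(A)$ for every Borel set $A\subseteq X$.
\item For every quality function, a simple equilibrium exists, and every simple equilibrium has $U=\ul(\mu)$ and $V=\bar u(\mu)-\ul(\mu)$.
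\item For every quality function, some equilibrium is efficient.
\end{enumerate}
Then $(a)\Rightarrow(b)\Rightarrow(c)$. If the process is atomless, the three statements are equivalent.

Under $(a)$, there is a simple equilibrium on whose path the principal always sells the test that passes the current good if and only if $\theta_t>R(x_t)$. Its price is
\begin{equation}\label{eq:price}
p_t=V_t-\delta\pi_tV_{t+1},\qquad V_t=\bar u(\rho_t)-\ul(\rho_t),
\end{equation}
where $\rho_t$ is the belief after $t-1$ failures and $\pi_t$ is the probability of a further failure.
\end{theorem}

With i.i.d.\ qualities drawn from $F$, the reservation value is a constant $\bar r$, and \eqref{eq:price} reduces to MMP's price $(\bar u-\ul)(1-\delta F(\bar r))$.

The proof is in the Appendix, and we explain its main steps here. In a simple equilibrium the participation constraint binds, so the agent is held to his autarky payoff after every history. He therefore continues exactly when $\beta q\le\rl(\beta)$. The issue is whether this inequality holds after each failure of the efficient test. It is enough that $\beta d\ge0$, which is the content of the next lemma. Under $(a)$, the functions in \eqref{eq:defs} depend only on the current type.

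\begin{lemma}\label{lem:key}
Assume $(a)$. Let $C$ be a Borel set with $\{\Delta>0\}\subseteq C\subseteq\{\Delta\ge0\}$, and let $\lambda_t(A)=\Prob(x_1,\ldots,x_{t-1}\in C,\ x_t\in A)$. Then, for every $t$,
\[
\lambda_t(d\one_C)=\lambda_tS-\delta\lambda_{t+1}S\ge0 .
\]
If $C=\{\Delta>0\}$, the inequality is strict whenever $\lambda_t(C)>0$.
\end{lemma}

\begin{proof}
The equality follows from \eqref{eq:defs}, because $\Delta\one_C=S$ and $\lambda_{t+1}=(\one_C\lambda_t)P$. Let $\xi_t=\lambda_t-\delta\lambda_{t+1}$. Then $\xi_1\ge\mu-\delta\mu P\ge0$ and $\xi_{t+1}=(\one_C\xi_t)P$. Hence every $\xi_t$ is a nonnegative measure, and $\xi_tS\ge0$.

If $C=\{S>0\}$ and $\xi_tS=0$, then $\xi_t(C)=0$, so $\xi_j=0$ for all $j>t$. Therefore $\lambda_t=\sum_{j\ge0}\delta^j\xi_{t+j}=\xi_t$, and $\lambda_t(C)=0$.
\end{proof}

Necessity rests on a hold-up problem. Prices are nonnegative, so in an efficient equilibrium the profit that the principal can secure \emph{later} cannot exceed the surplus that exists \emph{now}. We attach a large bonus to a finely scattered set of types. After the first period an untested good is then attractive, so the agent cannot credibly threaten to reject an offer and wait, and the principal has bargaining power in every equilibrium. We choose the remaining qualities so that the first-period option value is a function that we prescribe. Concentrating it on a set $A$ yields $\delta\mu P(A)\le\mu(A)$. Making it vanish shows that no option value can appear later, and this forces every later transition to agree with $P$.

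We make three observations about the theorem. First, atomlessness cannot simply be deleted from the converse, since any known deterministic sequence of goods yields efficient search. However, it holds automatically once quality may depend on a match shock. This gives a characterization with no regularity condition.

\begin{corollary}\label{cor:stationary}
Let $(x_t)$ be any process, and let the type of good $t$ be $(x_t,\varepsilon_t)$, where the $\varepsilon_t$ are i.i.d.\ uniform on $[0,1]$ and independent of $(x_t)$. If $(x_t)$ is a stationary Markov chain, the principal extracts the full surplus in every simple equilibrium, for every quality function and discount factor. Otherwise, there are a quality function and a discount factor for which no equilibrium is efficient.
\end{corollary}

Second, the converse does not depend on discontinuous preferences.

\begin{corollary}\label{cor:continuous}
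If $X$ is a Polish space and the process is atomless and violates $(a)$, then no equilibrium is efficient for some bounded continuous quality function.
\end{corollary}

Third, stationarity without the Markov property is not enough. Search from an unknown distribution, as in \citet{rot74}, can shut down the market for information.

\begin{example}
Let $\delta=1/2$, and let types be qualities. With probability $7/17$ all goods have quality $1$, and with probability $7/17$ all have quality $2$. With probability $3/17$ qualities are i.i.d.\ uniform on $\{1,2,21\}$. This process is stationary. Given $\theta_1=1$, $2$, or $21$, every later good has expected quality $15/8$, $22/8$, or $8$, respectively. Each is less than $\theta_1/\delta$. Hence in a simple equilibrium the agent stops at once whatever he learns, and the principal earns zero.

Yet the full surplus is positive. After $\theta_1=1$, the event $\theta_2=2$ has probability $1/24$ and reveals the third market, whose McCall reservation value is $21/4$. A fully informed agent who continues after $\theta_1=1$ therefore obtains at least
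\[
\tfrac12\Big(\tfrac{15}{8}+\tfrac1{24}\big(\tfrac{21}{4}-2\big)\Big)=\tfrac{193}{192}>1 .
\]
\end{example}

\section{Non-Stationary Markets}\label{sec:general}

We now drop condition $(a)$. We also allow $q$ to be any bounded Borel function of the state, so that quality may depend on calendar time. In particular, there is a \emph{deadline} $T$ if $q=0$ after period $T$. For a function $I$ of beliefs, let
\[
H_I(\beta)=\begin{cases}\delta I(\beta Q)&\text{if }\beta q\le\rl(\beta),\\ \beta q&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{thm:general}
Suppose that the state is testable. There is a unique bounded upper semianalytic function $J$ such that, for every belief $\rho$,
\begin{equation}\label{eq:bellman}
J(\rho)=\max_{\sigma\text{ with mean }\rho}\int H_J\,d\sigma .
\end{equation}
A simple equilibrium exists. In every simple equilibrium, the payoffs after any history with belief $\rho$ are $U=\ul(\rho)$ and $V=J(\rho)-\ul(\rho)$. If there is a deadline, the same holds in every compliant equilibrium.
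\end{theorem}

The principal thus maximizes total surplus, subject to the constraint that the agent stops as if he expected never to be informed again. The value of long-term commitment is exactly $\bar u(\mu)-J(\mu)$.

The solution is explicit for independent goods. Suppose that types are qualities, and that they are independent with uniformly bounded atomless distributions $F_t$. Then $J$, $R$, and $\rl$ depend only on the period, and we write $J_t$, $\bar r_t$, and $\rl_t$. Let
\[
\bar y_t=\sup\big\{y:\E[(\rl_t-\theta_t)\one_{\theta_t\le y}]\ge0\big\}\in[\rl_t,\infty].
\]
This is the highest cutoff at which a failure persuades the agent to continue. MMP use the same kind of cutoff in their analysis of public signals.

\begin{corollary}\label{cor:independent}
There is a simple equilibrium in which the principal sells, in period $t$, the pass/fail test with cutoff $y_t=\min\{\bar y_t,\delta J_{t+1}\}$, and
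\[
J_t=\E[\theta_t\one_{\theta_t>y_t}]+\delta F_t(y_t)J_{t+1}.
\]
Simple equilibria are efficient if and only if $\E[\theta_t\mid\theta_t\le\bar r_t]\le\rl_t$ for every $t$ such that $\prod_{j\le t}F_j(\bar r_j)>0$.
\end{corollary}

\section{History-Dependent Equilibria}\label{sec:history}

The negative part of Theorem~\ref{thm:main} covers all equilibria, whereas the uniqueness in $(b)$ concerns simple ones. The latter extends in two cases.

\begin{proposition}\label{prop:all}
Assume $(a)$, and fix a quality function on $X$.
\begin{enumerate}[$(i)$]
\item If a deadline is imposed, every compliant equilibrium gives the principal the full surplus of the game with that deadline.
\item Without a deadline, let $\lambda_t$ be as in Lemma~\ref{lem:key} with $C=\{\Delta>0\}$. If $\lambda_t\Delta\le0$ for all $t$, every equilibrium gives the principal the full surplus.
\end{enumerate}
\end{proposition}

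The condition in $(ii)$ says that, after any number of failures, the agent weakly prefers an untested good to waiting for free information. Some condition is needed, as the folk theorem of \citet{MPH} suggests. In MMP's own model we can state the exact one.

\begin{proposition}\label{prop:iid}
Let types be i.i.d., with mean quality $m>0$ and McCall payoff $\bar u$. The principal's lowest equilibrium payoff is the smallest $v\in[0,\bar u-m]$ such that
\begin{equation}\label{eq:iid}
\E\max\{\theta_1,\delta(m+v)\}-v\le\max\{m,\delta(\bar u-v)\}.
\end{equation}
Hence every equilibrium gives her the full surplus if and only if \eqref{eq:iid} fails for all $v\in[0,\bar u-m)$.
\end{proposition}

For example, if quality is uniform on $[0,1]$ and $v=0$, the two sides of \eqref{eq:iid} tend to $5/8$ and $1$ as $\delta\to1$. The restriction to simple equilibria in $(b)$ therefore cannot be removed in general.

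\section{Conclusion}\label{sec:conclusion}

Full surplus extraction in persuaded search does not require independent goods. For a given discount factor, it holds for all preferences when types follow a time-homogeneous Markov chain with $\delta\mu P\le\mu$. For any other atomless process, there are preferences under which no equilibrium can replace long-term commitment.

Two questions remain open. We have not described the whole set of equilibrium payoffs for correlated goods. We also have not established that an equilibrium exists when the process is not Markov and tests are local, although our necessity result covers that case.

\section*{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:account}]
Let $W=\max\{q,R\}=q+\Delta^+=R+\Delta^-$. Since $\kappa_tR=\delta\nu_{t+1}W$,
\[
\nu_tW-\delta\nu_{t+1}W=(\nu_t-\kappa_t)q+(\nu_t-\kappa_t)\Delta^++\kappa_t\Delta^- .
\]
Multiply by $\delta^{t-1}$ and sum. The left side telescopes to $\bar u(\mu)$, and $\sum_t\delta^{t-1}(\nu_t-\kappa_t)q$ is the expected discounted quality consumed.
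\end{proof}

\subsection*{Proof of Theorem~\ref{thm:main}: sufficiency}

We use Theorem~\ref{thm:general}, whose proof below does not rely on Theorem~\ref{thm:main}. Assume $(a)$. The state is testable under either technology, so it suffices to show that $J(\mu)=\bar u(\mu)$.

Let $C=\{\Delta\ge0\}$, and consider the test that fails the types in $C$. After $t-1$ failures, the distribution of the current type is proportional to $\lambda_t$. The posterior $\beta$ after a pass satisfies $\beta q>\beta R\ge\rl(\beta)$. The posterior after a failure satisfies $\beta d\ge0$ by Lemma~\ref{lem:key}, so $\beta q\le\beta a_1\le\rl(\beta)$. Hence \eqref{eq:bellman} gives
\[
J(\rho_t)\ge\rho_t(q\one_{C^c})+\delta\pi_tJ(\rho_{t+1}),
\]
where the last term is zero if $\pi_t=0$. The function $\bar u$ satisfies this relation with equality, and $J\le\bar u$ by \eqref{eq:bounds}. Thus
\[
0\le(\bar u-J)(\rho_t)\le\delta\pi_t(\bar u-J)(\rho_{t+1}).
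\]
Iterating gives $J(\rho_t)=\bar u(\rho_t)$ for all $t$, which proves $(b)$.

It also follows that the test attains the maximum in \eqref{eq:bellman} at every $\rho_t$. We may therefore select it at these countably many beliefs in Step~2 of the proof of Theorem~\ref{thm:general}. The principal's payoffs in that equilibrium satisfy $V_t=p_t+\delta\pi_tV_{t+1}$, which is \eqref{eq:price}. The implication $(b)\Rightarrow(c)$ is immediate. \qed

\subsection*{Proof of Theorem~\ref{thm:main}: necessity}

We first derive two inequalities that hold whenever an efficient equilibrium exists, and then apply them to random quality functions. The only deviations we use are tests of the current type and signals that the agent already receives in equilibrium. The argument therefore covers both technologies.

\begin{lemma}\label{lem:accept}
In any equilibrium, after a history with belief $\rho$, the agent accepts every contract $\langle p,\sigma\rangle$ with
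\[
p<\int(\beta d)^+\sigma(d\beta)-(\rho\Delta)^+ .
\]
He continues after every posterior $\beta$ with $\beta d>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:bounds}, rejecting yields at most $\max\{\rho q,\delta\bar u(\rho Q)\}=\rho q+(\rho\Delta)^+$. At posterior $\beta$, stopping yields $\beta q$, and consuming the next good untested yields $\beta q+\beta d$. So accepting yields at least $\rho q+\int(\beta d)^+\sigma(d\beta)-p$.
\end{proof}

In the statement of the next lemma, $\E$ and $\Prob$ refer to the exogenous process of types.

\begin{lemma}\label{lem:necessary}
Suppose that $\|q\|\le\bar q$ and that some equilibrium is efficient.
\begin{enumerate}[$(i)$]
\item For every $N\ge2$,
\[
\delta\,\E\big[\one_{\Delta(z_1)>0}\,S(z_2)\big]\le N\mu S+\sum_{t=1}^{N-1}\E\big[(Q\Delta(z_t))^+\big]+2\bar q\,\delta^N .
\]
\item Let $B\subseteq X$ be Borel, and let
\[
Y=\{z:Q\Delta(z)\ge-1\}\cup\{z\in B:d(z)\le1-\delta Q\one_B(z)\}.
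\]
With $\eta=(1+\delta)/2$ and $K=4(1+\bar q)/(1-\delta)$,
\[
\delta\,\Prob\big(\Delta(z_1)>0,\ x_2\in B\big)\le\mu S+K\sum_{t\ge1}\eta^{t-1}\Prob(z_t\in Y).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $V(h_t)$ be the principal's continuation payoff at the start of period $t$. Prices are nonnegative and $V\le\bar u(\mu)-\mu q=\mu S$. Hence
\begin{equation}\label{eq:holdup}
\delta^{t-1}\E[\one_{\tau\ge t}V(h_t)]\le\mu S\qquad\text{for all }t.
\end{equation}

$(i)$ Lemma~\ref{lem:accept} and $V(h_t)\ge0$ give $V(h_t)\ge\int(\beta d)^+\sigma(d\beta)-(\rho_t\Delta)^+$ for every feasible $\sigma$. Apply this to the signal that the agent actually receives in period $t$, which is uninformative if he rejects. For $t\ge2$ we have $\rho_t\Delta=\beta_{t-1}(Q\Delta)$, so
\[
\E[\one_{\tau\ge t}V(h_t)]\ge\kappa_td-\kappa_{t-1}\big((Q\Delta)^+\big)\ge\kappa_td-\E\big[(Q\Delta(z_{t-1}))^+\big].
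\]
Efficiency gives $\nu_tS=\kappa_t\Delta=\kappa_td+\delta\nu_{t+1}S$. Therefore
\[
\delta\nu_2S=\sum_{t=2}^N\delta^{t-1}\kappa_td+\delta^N\nu_{N+1}S .
\]
Combine the last two displays with \eqref{eq:holdup}. The claim follows because $\|S\|\le2\bar q$ and $\kappa_1=\mu$ on $\{\Delta>0\}$.

$(ii)$ Let $b=\sum_{j\ge0}\eta^jQ^j\one_Y$, so that $b=\one_Y+\eta Qb$. Let $k=2+2\bar q=(\eta-\delta)K$. Consider any history $h$, on or off the path, at the start of a period $t\ge2$. Let $\beta$ be the last posterior and $\rho=\beta Q$. We claim that
\begin{equation}\label{eq:guarantee}
V(h)\ge\rho(B)-K\beta b .
\end{equation}
Let $\Lambda\in[0,1]$ be the supremum of $(\rho(B)-K\beta b-V(h))^+$ over all such histories. Only histories with $K\beta b<\rho(B)$ can contribute. At such a history, $\beta(Y)<1/K$ and $\rho(Y)<\rho(B)/(\eta K)$. Since $\|\Delta\|,\|d\|\le2\bar q$, the definition of $Y$ gives
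\begin{align*}
\rho\Delta&=\beta(Q\Delta)\le-1+k\beta(Y)<0,\\
\rho(d\one_B)&\ge\rho(B)-\delta\rho(\one_BQ\one_B)-k\rho(Y)>\rho(B)\Big(1-\delta-\frac{k}{\eta K}\Big)\ge0 .
\end{align*}
By Lemma~\ref{lem:accept}, the agent buys the test of whether $x_t\in B$ at any price below $\rho(d\one_B)$, and he continues if $x_t\in B$. Applying the definition of $\Lambda$ to the resulting history,
\begin{align*}
V(h)&\ge\rho(d\one_B)+\delta\big[\rho(\one_BQ\one_B)-K\rho(b\one_B)-\Lambda\big]\\
&\ge\rho(B)-k\rho(Y)-\delta K\rho b-\delta\Lambda\\
&\ge\rho(B)-\eta K\rho b-\delta\Lambda\ \ge\ \rho(B)-K\beta b-\delta\Lambda .
\end{align*}
Hence $\Lambda\le\delta\Lambda$, which proves \eqref{eq:guarantee}. Now \eqref{eq:holdup} with $t=2$ gives $\mu S\ge\delta\kappa_1(Q\one_B)-K\mu b$. This implies $(ii)$, again because $\kappa_1=\mu$ on $\{\Delta>0\}$.
\end{proof}

From now on the process is atomless. Identify $X$ with a Borel subset of $[0,1)$, and fix $\alpha\in(0,1)$. Select each of the $2^n$ dyadic intervals of length $2^{-n}$ independently with probability $\alpha$, and let $D_n$ be the set of types in the selected intervals. Write $\mathbf E$ for the average over this selection. The randomization serves only to find a quality function and is not part of the game.

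For uniformly bounded functions $g_n,g_n'$ on $Z$ that may depend on $D_n$, write $g_n\approx g_n'$ if $\mathbf E|g_n(z)-g_n'(z)|\to0$ for every $z$. This relation is preserved by sums, products, and maxima. By dominated convergence it is also preserved by $Q$. For a fixed bounded Borel function $g$ on $Z$,
\begin{equation}\label{eq:coin}
Q(g\one_{D_n})\approx\alpha Qg .
\end{equation}
Indeed, at $z$ the left side has mean $\alpha Qg(z)$. Its variance is at most $\|g\|^2$ times the largest $Q(z,\cdot)$-measure of one of the intervals, and this tends to zero because $Q(z,\cdot)$ is atomless.

Let $f$ and $s$ be bounded Borel functions on $X$ with $0\le s\le2$. Let $\psi$ be the unique bounded Borel function on $Z$ such that
\begin{equation}\label{eq:psi}
\psi(z)=\delta\int\Big[\alpha\big(\psi(y)+f(y)\big)+(1-\alpha)\max\{\psi(y)-s(y),\psi(zy)\}\Big]Q(z,dy).
\end{equation}
Here $\psi(y)$ is the value at the period-one state $y$. The right side is a $\delta$-contraction in $\psi$, so the solution exists and depends continuously on $s$ in the supremum norm. For a state $z$ with current type $x$, define
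\[
\Gamma(z)=\psi(z)-\psi(x)+s(x).
\]

\begin{lemma}\label{lem:random}
There are quality functions $q_n:X\to\mathbb R$, determined by $D_n$ and bounded by a constant that depends only on $\delta$, $\alpha$, and $\|f\|$, whose associated functions $\Delta_n$ and $S_n$ have the following properties.
\begin{enumerate}[$(i)$]
\item At period-one states, $\Delta_n=s$ outside $D_n$ and $\Delta_n<0$ on $D_n$.
\item $\Delta_n\one_{D_n^c}\approx\Gamma\one_{D_n^c}$, \ $S_n\approx\Gamma^+\one_{D_n^c}$, \ and \ $(Q\Delta_n+2)^+\approx0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L=\|f\|/(1-\delta)$. Then $\|\psi\|\le L$ and $\|\Gamma\|\le2L+2$. Put
\[
M=\|f\|+\frac{2L+4}{\alpha},\qquad \omega_n=(M+f)\one_{D_n}-s\one_{D_n^c}.
\]
Let $R_n$ be the fixed point of the $\delta$-contraction
\[
\Phi_nG(z)=\delta\int\max\{G(y)+\omega_n(y),\,G(zy)\}\,Q(z,dy),
\]
and define $q_n(x)=R_n(x)+\omega_n(x)$ for $x\in X$. Both $R_n$ and $q_n$ are bounded by $(M+\|f\|)/(1-\delta)$. By construction $R_n=\delta Q\max\{q_n,R_n\}$, so $R_n$ is the McCall reservation value for $q_n$. Hence
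\[
\Delta_n(z)=R_n(z)-R_n(x)-\omega_n(x),
\]
where $x$ is the current type. In period one this equals $-\omega_n(x)$, which gives $(i)$.

Let $R^*=\psi+\delta\alpha M/(1-\delta)$. Since $M+f\ge2L$, the maximum in $\Phi_nR^*$ is attained by its first entry whenever $y\in D_n$. Equations \eqref{eq:coin} and \eqref{eq:psi} then give $\Phi_nR^*\approx R^*$. By dominated convergence, $G_n\approx R^*$ implies $\Phi_nG_n\approx\Phi_nR^*$. So $\Phi_n^jR^*\approx R^*$ for each fixed $j$. Also $\|\Phi_n^jR^*-R_n\|\le\delta^j\|R^*-R_n\|$, which tends to zero with $j$, uniformly in $n$ and $D_n$. Thus $R_n\approx R^*$, and
\[
\Delta_n\approx\Gamma-(M+f+s)\one_{D_n}.
\]
Finally, $\Gamma-(M+f+s)\le\Gamma-\alpha(M+f+s)\le-2$. Together with \eqref{eq:coin}, this gives $(ii)$.
\end{proof}

Now assume $(c)$. The inequalities of Lemma~\ref{lem:necessary} hold for every realization of $q_n$, with a common $\bar q$, so we may average them using $\mathbf E$. By Lemma~\ref{lem:random}$(i)$, $\mu S_n\le\mu s$. If $s>0$, then $\Delta_n(z_1)>0$ exactly when $x_1\notin D_n$. Any two given types both lie outside $D_n$ with probability at least $(1-\alpha)^2$. Write $\hat\delta=\delta(1-\alpha)$.

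\medskip
\noindent\textbf{Step 1: $\delta\mu P\le\mu$.} Fix a Borel set $A\subseteq X$ and $\epsilon\in(0,1)$. Take $f=0$ and $s=\epsilon+\one_A$. Then $\psi=0$ solves \eqref{eq:psi}, so $\Gamma=s$. Let $B_n=A\setminus D_n$, and let $Y_n$ be the corresponding set in Lemma~\ref{lem:necessary}$(ii)$. Since $d_n=\Delta_n-\delta QS_n$, Lemma~\ref{lem:random}$(ii)$ and \eqref{eq:coin} give
\[
\one_{B_n}\big(d_n-1+\delta Q\one_{B_n}\big)\approx\one_{B_n}\big(s-\hat\delta Qs-1+\hat\delta Q\one_A\big)=\epsilon(1-\hat\delta)\one_{B_n}.
\]
Also $(Q\Delta_n+2)^+\approx0$. Hence $\one_{Y_n}\approx0$. Averaging Lemma~\ref{lem:necessary}$(ii)$ and letting $n\to\infty$, we obtain
\[
\delta(1-\alpha)^2\mu P(A)\le\mu(A)+\epsilon .
\]
Let $\epsilon$ and $\alpha$ tend to zero.

\medskip
\noindent\textbf{Step 2: If $s=0$, then $\Gamma(z_2)\le0$ almost surely.} Fix $\alpha=1/2$ and any bounded Borel $f$. Let $\Gamma_\epsilon$ correspond to the constant function $s=\epsilon\in(0,1)$. Average Lemma~\ref{lem:necessary}$(i)$ and let $n\to\infty$. By Lemma~\ref{lem:random},
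\[
\frac\delta4\,\E\big[\Gamma_\epsilon^+(z_2)\big]\le N\epsilon+2\bar q\,\delta^N ,
\]
where $\bar q$ depends on neither $\epsilon$ nor $N$. As $\epsilon\to0$, $\Gamma_\epsilon$ converges uniformly to the function $\Gamma$ for $s=0$. Let $\epsilon\to0$ and then $N\to\infty$.

\medskip
\noindent\textbf{Step 3: Every transition is given by $P$.} Keep $\alpha=1/2$ and $s=0$. For a bounded Borel function $g$ on $X$, choose $f=(g-\delta Pg)/\alpha$, and write $\Gamma_g$ for the resulting $\Gamma$. Define $e(x)=\psi(x)-\delta Pg(x)$ on $X$. Then \eqref{eq:psi} becomes
\begin{equation}\label{eq:psi2}
\psi=\delta Q(g+e)+\hat\delta Q\Gamma_g^+ .
\end{equation}
At period-one states this reads $e=\delta Pe+\zeta$, where $\zeta(x)=\hat\delta Q\Gamma_g^+(x)\ge0$. Hence $e=\sum_{j\ge0}\delta^jP^j\zeta\ge0$. By Step~2, $\zeta=0$ $\mu$-almost everywhere, and by Step~1, $\delta^j\mu P^j\le\mu$ for all $j$. So $e=0$ $\mu$-almost everywhere. Subtracting $\psi(x)$ from \eqref{eq:psi2} and using $e\ge0$, we find that every state $z$ with current type $x$ satisfies
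\begin{equation}\label{eq:induct}
\Gamma_g(z)\ge\delta\big(Qg(z)-Pg(x)\big)-e(x)+\hat\delta Q\Gamma_g^+(z).
\end{equation}

We show by induction on $t\ge2$ that $x_t$ has distribution $\mu P^{t-1}$ and that, for every $g$, $\Gamma_g(z_t)\le0$ almost surely. Step~2 gives the case $t=2$. Suppose that the claim holds at $t$. Then $e(x_t)=0$ almost surely, so \eqref{eq:induct} gives $Qg(z_t)\le Pg(x_t)$ almost surely. The same applies to $-g$. Hence
\begin{equation}\label{eq:markov}
\E[g(x_{t+1})\mid x_1,\ldots,x_t]=Qg(z_t)=Pg(x_t)\quad\text{almost surely}.
\end{equation}
In particular, $x_{t+1}$ has distribution $\mu P^t$. Substituting \eqref{eq:markov} into \eqref{eq:induct} gives $Q\Gamma_g^+(z_t)=0$ almost surely, so $\Gamma_g(z_{t+1})\le0$ almost surely. This completes the induction.

Thus \eqref{eq:markov} holds for all $t$ and $g$, and types form a Markov chain with kernel $P$. Together with Step~1, this is $(a)$. \qed

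\bigskip
\begin{proof}[Proof of Corollary~\ref{cor:stationary}]
The process $(x_t,\varepsilon_t)$ is atomless, and it is a stationary Markov chain if and only if $(x_t)$ is. A time-homogeneous chain satisfies $\delta\mu P\le\mu$ for every $\delta<1$ if and only if $\mu P\le\mu$. Both sides are probability measures, so this means $\mu P=\mu$. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:continuous}]
The necessity proof uses $(c)$ only through the inequalities of Lemma~\ref{lem:necessary}. It therefore suffices to show that if they hold for all bounded continuous quality functions, then they hold for every bounded Borel $q$.

Choose continuous functions $q^j$ with $\|q^j\|\le\|q\|$ that converge to $q$ almost everywhere under the measure $\sum_t2^{-t}\Prob(x_t\in\cdot)$. Their reservation values satisfy $|R^j-R|\le\sum_{i\ge1}\delta^iQ^i|q^j-q|$. Hence $\Delta^j$, $S^j$, $d^j$, and $Q\Delta^j$ converge almost surely at every $z_t$. The left sides of the inequalities involve the strict inequality $\Delta(z_1)>0$, while $Y$ is defined by weak inequalities. Fatou's lemma, its reverse form, and dominated convergence show that both inequalities pass to the limit.
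\end{proof}

\subsection*{Proof of Theorem~\ref{thm:general}}

A real function on a standard Borel space is upper semianalytic (u.s.a.) if its strict upper level sets are analytic. We use three facts from \citet[Lemma~7.30 and Propositions~7.47, 7.48, and~7.50]{BS}.
\begin{itemize}
\item Bounded u.s.a.\ functions are closed under sums, uniform limits, composition with Borel maps, and multiplication by bounded nonnegative Borel functions.
\item If $H$ is bounded and u.s.a., so is $\sigma\mapsto\int H\,d\sigma$.
\item If a bounded function of $(\rho,\sigma)$ is u.s.a.\ on a Borel set with nonempty sections, its supremum over $\sigma$ is u.s.a. For every $\epsilon>0$, there is a universally measurable selection that is $\epsilon$-optimal everywhere and optimal wherever the supremum is attained.
\end{itemize}
Let $\mathcal TI(\rho)$ be the supremum of $\int H_I\,d\sigma$ over $\sigma$ with mean $\rho$. By these facts, $\mathcal T$ is a $\delta$-contraction on the complete space of bounded u.s.a.\ functions of beliefs. Let $J$ be its fixed point.

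\medskip
\noindent\textbf{Step 1: The supremum is attained.} Extend each function $I$ of beliefs to finite measures by $I(\nu)=\nu(Z)I(\nu/\nu(Z))$ and $I(0)=0$. Consider three properties.
\begin{enumerate}[(P1)]
\item $I\ge\ul$.
\item $\int I\,d\sigma\le I(\rho)$ whenever $\sigma$ has mean $\rho$.
\item For every finite measure $\lambda$ on $Z$, the map $\phi\mapsto I(\phi\lambda)$ is weakly upper semicontinuous on $\{\phi\in L^2(\lambda):0\le\phi\le1\}$.
\end{enumerate}
The set in (P3) is compact and metrizable in the weak topology. The function $\bar u$ has all three properties, and they are preserved by uniform limits. It therefore suffices to show that if $I$ has them, then $\mathcal TI$ has them and the supremum defining $\mathcal TI$ is attained.

By (P1), $H_I\ge\ul$, so the uninformative signal gives (P1) for $\mathcal TI$. For (P2), follow any signal $\sigma$ by an $\epsilon$-optimal signal at each of its posteriors. The compound signal has the same mean $\rho$, so $\mathcal TI(\rho)\ge\int\mathcal TI\,d\sigma-\epsilon$.

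Next, we claim that $\mathcal TI(\nu)$ is the supremum of
\begin{equation}\label{eq:split}
\gamma_0q+\delta\sum_{1\le k\le\infty}I(\gamma_kQ)
\end{equation}
over families of nonnegative measures $(\gamma_k)_{0\le k\le\infty}$ that sum to $\nu$ and satisfy $\gamma_k(a_k-q)\ge0$ for $1\le k\le\infty$. Each such family defines a signal with countably many realizations. Its value is at least \eqref{eq:split}, because $H_I(\beta)\ge\beta q$. Conversely, take any signal. Label a posterior $\beta$ by $0$ if $\beta q>\rl(\beta)$, and otherwise by the least $k\ge1$ with $\beta a_k\ge\beta q$. Merging posteriors with the same label gives a feasible family, and by (P2) its value \eqref{eq:split} is at least that of the signal. This proves the claim.

Now let $\phi^n\to\phi$ weakly, and let $(\phi^n_k\lambda)_k$ be feasible for $\phi^n\lambda$. Pass to a subsequence along which $\phi_k^n\to\phi_k$ for every finite $k$, and define $\phi_\infty=\phi-\sum_{k<\infty}\phi_k\ge0$. For finite $N$, the tail $\chi_N^n=\sum_{N<k\le\infty}\phi_k^n$ converges weakly to $\chi_N=\phi-\sum_{k\le N}\phi_k$, and $\chi_N$ decreases to $\phi_\infty$. The constraints for finite $k$ pass to the limit. The constraints for $k>N$ imply $\lambda(\chi_N^nq)\le\delta^N\|q\|\lambda(Z)$, and hence $\lambda(\phi_\infty q)\le0$. So $(\phi_k\lambda)_k$ is feasible for $\phi\lambda$.

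By (P2), the value \eqref{eq:split} of the $n$th family is at most
\[
\lambda(\phi_0^nq)+\delta\sum_{k=1}^NI\big((\phi_k^n\lambda)Q\big)+\delta I\big((\chi_N^n\lambda)Q\big).
\]
The density of $(\phi\lambda)Q$ with respect to $\lambda Q$ takes values in $[0,1]$. It is weakly continuous in $\phi$, since $(\phi\lambda)Qg=\lambda(\phi\,Qg)$ for bounded $g$. We can therefore apply (P3), first as $n\to\infty$ and then as $N\to\infty$. It follows that the upper limit of the values along the subsequence is at most the value of the limit family. Taking $\phi^n=1$ and a maximizing sequence of families proves attainment. Taking optimal families for a general sequence $\phi^n$ proves (P3) for $\mathcal TI$.

\medskip
\noindent\textbf{Step 2: Existence.} Let $\sigma^*(\rho)$ be any universally measurable selection of maximizers in \eqref{eq:bellman}. For $\sigma$ with mean $\rho$, let
\[
w(\sigma)=\int\ul\,d\sigma-\ul(\rho).
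\]
This is nonnegative because $\ul$ is a maximum of linear functions. Let the principal offer $\langle w(\sigma^*(\rho)),\sigma^*(\rho)\rangle$ at belief $\rho$. Let the agent accept $\langle p,\sigma\rangle$ if and only if $p\le w(\sigma)$, and continue if and only if $\beta q\le\rl(\beta)$.

Suppose that continuation payoffs are $\ul$ and $J-\ul$. The agent's choices are then optimal and compliant, and they give him $\ul(\rho)$. If the principal sells $\sigma$ at the highest accepted price, she obtains
\[
w(\sigma)+\delta\int_{\{\beta q\le\rl(\beta)\}}(J-\ul)(\beta Q)\,\sigma(d\beta)=\int H_J\,d\sigma-\ul(\rho).
\]
A rejected offer is equivalent to a free uninformative signal. Her offer is therefore optimal and gives her $J(\rho)-\ul(\rho)$. Each player's per-period payoff is bounded when the other follows the stated strategy. By discounting, these are the actual payoffs, and the absence of profitable one-shot deviations implies sequential rationality. The equilibrium is simple.

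\medskip
\noindent\textbf{Step 3: Uniqueness of payoffs.} Fix a simple equilibrium, and let $\Lambda$ be the supremum of $U(h)-\ul(\rho)$ over all histories $h$ at the start of a period. By \eqref{eq:bounds}, $0\le\Lambda<\infty$.

If the agent strictly prefers to accept an offer, the principal can raise its price slightly without changing any later choice. Such offers are therefore made with probability zero. Hence $U(h)$ is the agent's expected payoff from rejecting, which is at most
\[
\max\{\rho q,\ \delta\ul(\rho Q)+\delta\Lambda\}\le\ul(\rho)+\delta\Lambda .
\]
Thus $\Lambda=0$. A compliant agent with continuation payoff $\ul$ uses exactly the strategy of Step~2. The principal's payoff is the value of a best reply to that strategy, which is $J-\ul$.

Finally, suppose that there is a deadline, and fix a compliant equilibrium. After the deadline, $\bar u=\ul=J=0$, so both payoffs are zero by \eqref{eq:bounds}. Suppose that the payoffs are $\ul$ and $J-\ul$ after every history in period $t+1$. Then in period $t$ the agent acts as in Step~2. The principal obtains $J(\rho)-\ul(\rho)$, and each of her optimal offers either is rejected or has price $w(\sigma)$. In both cases the agent obtains $\ul(\rho)$. Backward induction completes the proof. \qed

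\bigskip
\begin{proof}[Proof of Corollary~\ref{cor:independent}]
Posteriors do not affect the distribution of later goods. Let $\phi(\theta)\in[0,1]$ be the probability that the agent continues when $\theta_t=\theta$. Any signal induces a $\phi$ with $\E[\phi(\theta_t)(\rl_t-\theta_t)]\ge0$, and its value in \eqref{eq:bellman} is $\E\theta_t+\E[\phi(\theta_t)(\delta J_{t+1}-\theta_t)]$.

For a given $\E\phi(\theta_t)$, a cutoff rule maximizes both this value and the left side of the constraint. The cutoffs that satisfy the constraint are those up to $\bar y_t$. The value is nondecreasing in the cutoff below $\delta J_{t+1}$ and nonincreasing above it, so $y_t$ is the best of them. Since $y_t\ge\rl_t$, the agent stops after a pass, and the test with this cutoff attains the value.

If a simple equilibrium is efficient, then in every period reached with positive probability, $\phi$ is almost surely the cutoff rule at $\bar r_t$. The constraint is then the stated inequality. Conversely, if the inequalities hold, the agent obeys the efficient tests, and the sufficiency argument for Theorem~\ref{thm:main} gives $J(\mu)=\bar u(\mu)$.
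\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
$(i)$ With deadline $T$, the reservation values are $R_T=0$ and $R_t=\delta P\max\{q,R_{t+1}\}$ for $t<T$. By backward induction, $R_t\ge R_{t+1}$. So the sets $C_t=\{q\le R_t\}$ and the option values $S_t$ decrease in $t\le T$, and $S_{T+1}=0$. Let $\lambda_1=\mu$ and $\lambda_{t+1}=(\one_{C_t}\lambda_t)P$. Then $\delta\lambda_2\le\lambda_1$ by $(a)$. Since $C_{t+1}\subseteq C_t$, induction gives $\delta\lambda_{t+1}\le\lambda_t$ for all $t\le T$. Hence
\[
\lambda_t(d_t\one_{C_t})=\lambda_tS_t-\delta\lambda_{t+1}S_{t+1}\ge0 .
\]
As in the sufficiency argument for Theorem~\ref{thm:main}, this implies $J(\mu)=\bar u(\mu)$. Apply the last statement of Theorem~\ref{thm:general}.

$(ii)$ Fix $\epsilon\in(0,1)$. Suppose that the principal offers the test of whether $x_t\in C$ at price $(1-\epsilon)\rho_t(d\one_C)$, for as long as all earlier types were in $C$ and $\rho_t(C)>0$. By Lemma~\ref{lem:key}, $\rho_t(d\one_C)>0$, and by assumption $\rho_t\Delta\le0$. So by Lemma~\ref{lem:accept} the agent accepts, and he continues if $x_t\in C$. The principal earns at least
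\[
(1-\epsilon)\sum_{t\ge1}\delta^{t-1}\lambda_t(d\one_C)=(1-\epsilon)\mu S\ge(1-\epsilon)\big(\bar u(\mu)-\ul(\mu)\big).
\]
Let $\epsilon\to0$ and use \eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:iid}]
Write $b(v)$ for the right side of \eqref{eq:iid}. The inequality holds at $v=\bar u-m$, so by continuity it has a smallest solution $v^*$ in $[0,\bar u-m]$.

\emph{Lower bound.} Fix an equilibrium, and let $v\in[0,\bar u-m]$ be the infimum of the principal's continuation payoffs over all histories. By \eqref{eq:bounds}, rejecting an offer gives the agent at most $b(v)$. Consider the test that fails qualities below $y=\delta(m+v)$, and let $\pi$ be its failure probability. Before payment, it gives the agent at least $A=\E[\theta_1\one_{\theta_1\ge y}]+\delta\pi m$. If \eqref{eq:iid} fails at $v$, then
\[
A-b(v)+\delta\pi v=\E\max\{\theta_1,y\}-b(v)>v .
\]
In particular, $A>b(v)\ge m$. So the agent accepts the test at any price below $A-b(v)$. The inequality $A>m$ also means that expected quality after a failure is below $\delta m$, so he continues after a failure. The principal thus secures $A-b(v)+\delta\pi v>v$ after every history, a contradiction. Hence $v\ge v^*$.

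\emph{Attainment.} If $v^*=\bar u-m$, use a simple equilibrium. Otherwise let $v=v^*$. Since $m+v<\bar u$, the left side of \eqref{eq:iid} exceeds $m$, and so $b(v)=\delta(\bar u-v)>m$.

We use two regimes. The \emph{simple regime} is absorbing and follows a simple equilibrium, with payoffs $(m,\bar u-m)$. Play begins in the \emph{generous regime}, with payoffs $(\bar u-v,v)$. There the principal offers the test that fails qualities of at most $\delta\bar u$, at price $v(1-\delta\Prob(\theta_1\le\delta\bar u))$. Acceptance preserves the regime, and rejection triggers the simple regime. The agent's reservation value in the generous regime is $b(v)\in(m,\delta\bar u]$, so he obeys the test. This generates the stated payoffs, and he accepts because $\bar u-v>m$.

If the agent rejects any other offer $\langle p,\sigma\rangle$, the regime stays generous. He then continues and obtains $b(v)$. Let $A(\sigma)=\int\max\{\beta q,\delta m\}\,\sigma(d\beta)$. There are two cases.

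If $A(\sigma)-p\le b(v)$, let acceptance trigger the simple regime. The agent optimally rejects, and the principal obtains $\delta v\le v$.

If $A(\sigma)-p>b(v)$, let acceptance lead to the generous regime when $\beta q\le\delta m$, and to the simple regime otherwise. The agent accepts, and he continues exactly when $\beta q\le\delta m$. The principal obtains
\[
p+\delta v\,\sigma\{\beta q\le\delta m\}<\int\max\{\beta q,\delta(m+v)\}\,\sigma(d\beta)-b(v)\le v,
\]
by Jensen's inequality and \eqref{eq:iid}.

No one-shot deviation is profitable, and each player's per-period payoff is bounded against the other's strategy. The profile is therefore an equilibrium in which the principal obtains $v^*$.
\end{proof}

\end{document}
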